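\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cmll}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\textbf{\itshape #1}}
\newcommand{\up}[1]{\mathsf{#1}\mathord{\uparrow}}
\newcommand{\dn}[1]{\mathsf{#1}\mathord{\downarrow}}
\newcommand{\tr}{\mathbf{t}}
\newcommand{\fa}{\mathbf{f}}
\newcommand{\Dia}{\Diamond}
\newcommand{\bang}{\mathord{!}}
\newcommand{\why}{\mathord{?}}
\newcommand{\Lg}{\mathsf{L}}
\newcommand{\Rs}{\mathcal{R}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Y}{\mathsf{Y}}

\title{Decomposition via Lyndon Interpolation}
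\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stra{\ss}burger gave deep inference systems for linear logic, classical logic and four modal logics in which every derivation decomposes into an up-part followed by a down-part. We determine the exact range of this theorem among all axiomatic extensions of linear logic and all normal modal logics, propositional or first-order. Such a logic has a finite proof system with the decomposition property if and only if it has Lyndon interpolation and its negation-free fragment is finitely based. Six atomic rules together with linear rules always suffice. The second condition disappears if infinitely many rules are allowed, but it cannot be replaced by finite axiomatizability of the logic. We also extend Stra{\ss}burger's modal systems, and his theorem for them, to all fifteen logics of the modal cube and to the provability logic $\GL$.
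\end{abstract}

\section{Introduction}

A logic has \emph{Lyndon interpolation}~\cite{craig,lyndon} if every valid implication from $A$ to $B$ factors through a formula $I$ whose literals all occur in both $A$ and $B$. Since Maehara~\cite{maehara}, proof theory has derived this property from well-behaved calculi, and there are general theorems in that direction~\cite{AJ}. This paper is mainly about the opposite direction.

In deep inference, interpolation can be expressed as a normal form for derivations. A proof system $\mathsf X$ has an up-fragment $\up X$, whose rules introduce no new literals, and a down-fragment $\dn X$, whose rules lose none. We call $\mathsf X$ \emph{decomposing} if every valid implication from $A$ to $B$ has a derivation
\begin{equation}\label{eq:dec}
A\;\vdash_{\up X}\;I\;\vdash_{\dn X}\;B .
\end{equation}
Then $I$ is a Lyndon interpolant, and the case where $A$ is the unit for truth gives cut elimination. Normal forms of this kind were found for multiplicative exponential linear logic~\cite{str03}, for classical logic~\cite{bru06}, and for intuitionistic implication~\cite{GS}. The main theorem of Stra{\ss}burger's recent paper~\cite{str26} establishes~\eqref{eq:dec} for propositional linear logic, classical logic, and the modal logics $\K$, $\mathsf{KT}$, $\mathsf{K4}$ and $\mathsf{S4}$. He conjectures that his approach extends to modal logics without a sequent calculus, and he asks about first-order logic and about general criteria.

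Our first contribution is a criterion that is both necessary and sufficient. A \emph{positive basis} of a logic is a set of sound negation-free rules deriving all its negation-free implications. A negation-free rule is \emph{linear} if each of its variables occurs exactly once on each side.

\begin{theorem}\label{thm:main}
Let $\Lg$ be an axiomatic extension of linear logic or a normal modal logic. The following are equivalent.
\begin{enumerate}
\item[(a)] $\Lg$ has a finite decomposing proof system.
\item[(b)] $\Lg$ has Lyndon interpolation and a finite positive basis.
\item[(c)] There is a finite set $\Lambda$ of sound linear rules, closed under duals, such that every valid implication from $A$ to $B$ has a derivation
\begin{equation}\label{eq:layers}
A\;\vdash_{\up{aw},\up{ac}}\;A'\;\vdash_{\Lambda,\up{ai}}\;I\;
\vdash_{\Lambda,\dn{ai}}\;B'\;\vdash_{\dn{aw},\dn{ac}}\;B .
\end{equation}
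\end{enumerate}
The equivalence also holds with the word ``finite'' deleted throughout. In that case (b) only says that $\Lg$ has Lyndon interpolation.
\end{theorem}

The six named rules in~\eqref{eq:layers} are atomic axiom, weakening and contraction, and their duals. The set $\Lambda$ is computed directly from the positive basis, and no cut-free calculus is assumed. The theorem carries over to first-order logics (Theorem~\ref{thm:fo}). It yields finite decomposing systems for first-order linear and affine logic, for $\GL$, and for every extension of $\K$ by finitely many axioms $\Dia^i\Box p\to\Box^jp$. It can be read as a proof-theoretic counterpart of Dvorkin's algebraic characterization of Lyndon interpolation~\cite{dv2}.

One would like to replace the positive basis in (b) by a finite axiomatization of $\Lg$. Our second contribution shows that this is impossible, even for transitive logics.

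\begin{theorem}\label{thm:counter}
The logic $\Lg_0=\mathsf{K4}+\bigl(\Dia\Box\fa\to\Box(p\wedge\Dia\tr\to\Dia p)\bigr)$ has Lyndon interpolation, but it has no finite decomposing proof system.
\end{theorem}

In~\eqref{eq:layers} both fragments may use the linear rules, as is customary for the rules switch and medial. The systems of~\cite{str26} are more economical, because each linear rule is assigned to one fragment. Our third contribution extends these very systems. Recall that the \emph{modal cube} consists of the fifteen logics obtained from $\K$ by the axioms $\mathsf D,\mathsf T,\mathsf B,\mathsf 4,\mathsf 5$.

\begin{theorem}\label{thm:cube}
Let $\Y$ be a logic of the modal cube or $\GL$. Then the system $\mathsf{SKS}^{\Y}$ of Section~\ref{sec:modal} is decomposing for $\Y$.
\end{theorem}

For $\K$, $\mathsf{KT}$, $\mathsf{K4}$ and $\mathsf{S4}$ this is the modal theorem of~\cite{str26}. The twelve other cases include $\mathsf{KB}$, $\mathsf{K5}$ and $\mathsf{S5}$. They give the conjectured extension of that theorem, although our proof does not use splitting. Cut-free deep inference systems are known for the cube~\cite{bru10}, and in particular for $\mathsf{S5}$~\cite{stouppa,LS}. Interpolation is known for the cube and for Horn-definable logics~\cite{FK,kuznets,lyon}, and for $\GL$~\cite{shamkanov}. To our knowledge, the decomposition of derivations is new in all twelve cases.

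The proof of Theorem~\ref{thm:main} has two steps. We first apply Lyndon interpolation to a modified implication in which the two polarities of each atom have become independent. This gives a derivation in which all cuts lie above all axioms. We then sort its weakenings and contractions by a single substitution.

Section~\ref{sec:prelim} fixes the notation, and Sections~\ref{sec:sep} and~\ref{sec:sort} carry out the two steps. Section~\ref{sec:ll} treats quantifiers and linear logic. Section~\ref{sec:modal} treats modal logic and proves Theorems~\ref{thm:counter} and~\ref{thm:cube}.

\section{Preliminaries: Logics and Proof Systems}\label{sec:prelim}

A \defn{literal} is an atom $a$ or a negated atom $\bar a$. Formulas of linear logic are built from literals and the units $1,\bot,\top,0$ by $\otimes,\parr,\with,\oplus,\bang,\why$. Modal formulas are built from literals and $\tr,\fa$ by $\wedge,\vee,\Box,\Dia$. The negation $\bar A$ is defined by De~Morgan duality. Up to Section~\ref{sec:ll} we treat both languages at once in linear notation, to be read in the modal case via
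\[
\otimes,\with\mapsto\wedge\qquad \parr,\oplus\mapsto\vee\qquad
1,\top\mapsto\tr\qquad \bot,0\mapsto\fa .
\]
An empty $\with$ is $\top$, and an empty $\oplus$ is $0$. A formula is \defn{positive} if it contains no negated atom.

A \defn{logic} $\Lg$ is a set of formulas that contains the theorems of linear logic (resp.\ of $\K$) and is closed under substitution, modus ponens, and the step from $A$ to $\bang A$ (resp.\ $\Box A$). We write $A\le B$ if $\bar A\parr B\in\Lg$. This is a preorder for which all connectives are monotone, and $\with$ and $\oplus$ are meet and join.

In the linear case we put $\HH(Z)=\bang Z$ and $\EE(Z)=\why Z$. In the modal case we put
\[
\HH(Z)=Z\wedge\Box Z\wedge\dots\wedge\Box^nZ
\qquad\text{and}\qquad
\EE(Z)=Z\vee\Dia Z\vee\dots\vee\Dia^nZ,
\]
where $n$ is chosen large enough at each use. In both cases $1\le\HH(1)$ and $\EE(\bot)\le\bot$.

\begin{lemma}[Replacement]\label{lem:repl}
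Let $F(x_1,\dots,x_k)$ be a formula in which no $\bar x_i$ occurs. Then
\[
F(\vec X)\otimes\HH\Bigl(\bigwith_i(\bar X_i\parr Y_i)\Bigr)\le F(\vec Y)
\quad\text{and}\quad
F(\vec X)\le F(\vec Y)\parr\EE\Bigl(\bigoplus_i(X_i\otimes\bar Y_i)\Bigr).
\]
\end{lemma}

\begin{proof}
The first claim is an induction on $F$. In the linear case, $\bang Z$ can be duplicated, discarded, and moved under $\bang$ and $\why$. In the modal case, passing a modality lowers $n$ by one, so the modal depth of $F$ suffices for $n$. The second claim is the contrapositive of the first for the dual of $F$.
\end{proof}

A \defn{rule} is a pair of formulas $P\to Q$. It is \defn{sound} if $P\le Q$. Its \defn{instances} arise by substituting formulas for atoms, or only literals if the rule is declared \defn{atomic}. The \defn{dual} rule has the instances $\bar Q'\to\bar P'$, where $P'\to Q'$ is an instance of the given rule. A non-atomic rule is \defn{positive} if $P$ and $Q$ are. It is \defn{linear} if, in addition, each of its atoms occurs exactly once in $P$ and once in $Q$. Duals of positive (resp.\ linear) rules can again be written as positive (resp.\ linear) rules. The atomic rules that we use are
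\[
\begin{array}{lll}
\dn{ai}\colon 1\to\bar a\parr a\qquad&\dn{aw}\colon 0\to a\qquad&\dn{ac}\colon a\oplus a\to a\\[.5ex]
\up{ai}\colon a\otimes\bar a\to\bot\qquad&\up{aw}\colon a\to\top\qquad&\up{ac}\colon a\to a\with a .
\end{array}
\]
The rules $\dn{ai}$ and $\up{ai}$ are called \defn{axiom} and \defn{cut}. A \defn{derivation} in a set $\Rs$ of rules is a finite sequence of formulas in which each step replaces a subformula $P'$ by $Q'$, for an instance $P'\to Q'$ of a rule in $\Rs$. We write $A\vdash_\Rs B$ if there is one from $A$ to $B$.

\begin{definition}
A \defn{decomposing proof system} for $\Lg$ consists of two sets $\up X$ and $\dn X$ of sound rules such that:
\begin{itemize}
\item for $P\to Q$ in $\up X$, every literal of $Q$ occurs in $P$;
\item for $P\to Q$ in $\dn X$, every literal of $P$ occurs in $Q$;
\item whenever $A\le B$, there is a formula $I$ with $A\vdash_{\up X}I\vdash_{\dn X}B$.
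\end{itemize}
A \defn{positive basis} of $\Lg$ is a set $\Rs$ of sound positive rules such that $P\vdash_\Rs Q$ for all positive $P\le Q$.
\end{definition}

By soundness, every derivation in a decomposing system can be replaced by one of shape~\eqref{eq:dec} with the same premise and conclusion. This is the statement of~\cite[Theorem~1]{str26} for that system.

\section{Separating Axiom from Cut}\label{sec:sep}

A Lyndon interpolant $J$ of $A\le B$ is not enough for~\eqref{eq:dec}, because deriving $J$ from $A$ may need axioms, and deriving $B$ from $J$ may need cuts. The next lemma removes this obstacle.

\begin{lemma}[Separation]\label{lem:sep}
Let $\Lg$ have Lyndon interpolation and a positive basis $\Rs$. If $A\le B$, then there is a formula $J$ with $A\vdash_{\Rs,\up{ai}}J\vdash_{\Rs,\dn{ai}}B$.
\end{lemma}

\begin{proof}
Let $a=(a_1,\dots,a_k)$ list the atoms of $A$ and $B$, and let $b,u,v$ be lists of $k$ fresh atoms each. Operations on lists are componentwise. Write $A=A^\circ(a,\bar a)$ and $B=B^\circ(a,\bar a)$ with $A^\circ(a,b)$ and $B^\circ(a,b)$ positive. Put $p=(a\with u)\oplus(\bar b\with v)$, so that $\bar p=(\bar a\oplus\bar u)\with(b\oplus\bar v)$. The lattice laws give
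\[
a\with u\le p\le a\oplus v\qquad\text{and}\qquad b\with\bar u\le\bar p\le b\oplus\bar v .
\]
Substituting $p$ for $a$ in $A\le B$ and using monotonicity, we get
\[
A^\circ(a\with u,\,b\with\bar u)\le A^\circ(p,\bar p)\le B^\circ(p,\bar p)\le B^\circ(a\oplus v,\,b\oplus\bar v).
\]
The two outer formulas can share only the literals $a_i$ and $b_i$. Hence they have a \emph{positive} interpolant $J^\circ=J^\circ(a,b)$. Substituting $a$ for both $u$ and $v$ yields
\[
A^\circ(a,\,b\with\bar a)\le J^\circ\le B^\circ(a,\,b\oplus\bar a).
\]
We have $b_i\otimes(\bar b_i\oplus a_i)\le\bot\oplus(a_i\otimes b_i)$ and $1\with(b_i\parr a_i)\le(\bar b_i\with a_i)\parr b_i$. Therefore Lemma~\ref{lem:repl} gives the first and the last of the following four implications, and the other two are immediate:
\begin{align*}
A^\circ(a,b)&\le J^\circ\parr\EE\bigl(\bot\oplus\textstyle\bigoplus_i(a_i\otimes b_i)\bigr),&
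J^\circ\parr\EE\bigl(\bot\oplus\textstyle\bigoplus_i\bot\bigr)&\le J^\circ,\\
J^\circ&\le J^\circ\otimes\HH\bigl(1\with\textstyle\bigwith_i1\bigr),&
J^\circ\otimes\HH\bigl(1\with\textstyle\bigwith_i(b_i\parr a_i)\bigr)&\le B^\circ(a,b).
\end{align*}
All four are positive, so they have derivations in $\Rs$. Substitute $\bar a$ for $b$ in these derivations, and put $J=J^\circ(a,\bar a)$. Now the first two are joined by instances of $\up{ai}$, and the last two by instances of $\dn{ai}$.
\end{proof}

\section{Separation plus Sorting gives Decomposition}\label{sec:sort}

The rules of $\Rs$ may still create and delete literals. We first move this behaviour into atomic rules, using the \emph{medial} rules of~\cite{BT,str02}. Let $\Lambda_0$ consist of the following sound linear rules and their duals, where $g$ ranges over all connectives and units:
\begin{gather}
g(x_1,\dots,x_k)\oplus g(y_1,\dots,y_k)\to g(x_1\oplus y_1,\dots,x_k\oplus y_k)
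\qquad 0\to g(0,\dots,0)\label{eq:med}\\
(x\oplus y)\otimes(x'\with y')\to(x\otimes x')\oplus(y\otimes y')
\qquad 0\otimes\top\to\bot\qquad x\otimes y\to y\otimes x .\label{eq:cut}
\end{gather}
Let $W=\{\up{aw},\up{ac},\dn{aw},\dn{ac}\}$. By~\eqref{eq:med} and induction on $A$, the steps $0\to A$ and $A\oplus A\to A$ are derivable in $\Lambda_0\cup W$. Dually, so are $A\to\top$ and $A\to A\with A$.

\begin{lemma}[Linearization]\label{lem:lin}
For every sound positive rule $\rho$ there is a sound linear rule $\rho^{\mathrm{lin}}$ such that all instances of $\rho$ are derivable in $\{\rho^{\mathrm{lin}}\}\cup\Lambda_0\cup W$.
\end{lemma}

\begin{proof}
Let $\rho$ be $P\to Q$. Suppose that the atom $x$ occurs $m$ times in $P$ and $n$ times in $Q$. Take fresh atoms $x_{ij}$ for $1\le i\le m$ and $1\le j\le n$. Replace the $i$-th occurrence of $x$ in $P$ by $\bigwith_jx_{ij}$, and the $j$-th occurrence in $Q$ by $\bigoplus_ix_{ij}$. Doing so for all atoms gives a linear rule $\rho^{\mathrm{lin}}$.

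The formula $X=\bigoplus_i\bigwith_jx_{ij}$ lies above each $\bigwith_jx_{ij}$ and below each $\bigoplus_ix_{ij}$. So soundness follows from the instance $x:=X$ of $\rho$. To derive an instance $x:=A$ of $\rho$, expand each copy of $A$ to $\bigwith_jA$, apply $\rho^{\mathrm{lin}}$ with all $x_{ij}:=A$, and reduce each $\bigoplus_iA$ to $A$.
\end{proof}

The next lemma performs, in one substitution, the permutations of weakening and contraction that are known from the theory of atomic flows~\cite{GG}.

\begin{lemma}[Sorting]\label{lem:sort}
Let $\Lambda\supseteq\Lambda_0$ be a set of linear rules closed under duals. If $A\vdash_{\Lambda,W,\up{ai}}J\vdash_{\Lambda,W,\dn{ai}}B$, then there is a derivation of shape~\eqref{eq:layers}.
\end{lemma}

\begin{proof}
A \emph{sum} is a formula $U(x)$ built from $x$ and $0$ by $\oplus$. A \emph{product} is a formula $V(x)$ built from $x$ and $\top$ by $\with$. The operation $(\cdot)^d$ exchanges $\oplus$ with $\with$ and $0$ with $\top$, so that $\overline{U(X)}=U^d(\bar X)$. In $\Lambda_0$ we have
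\begin{gather}
V(X)\oplus V(Y)\vdash V(X\oplus Y)\qquad\quad 0\vdash V(0)\label{eq:V}\\
U(X\with Y)\vdash U(X)\with U(Y)\qquad\quad U(\top)\vdash\top\label{eq:U}\\
U(V(X))\vdash V(U(X)).\label{eq:UV}
\end{gather}
Indeed, \eqref{eq:V} follows from~\eqref{eq:med} by induction on $V$, \eqref{eq:U} is its dual, and \eqref{eq:UV} follows from~\eqref{eq:V} by induction on $U$. Moreover, if $X$ is built from literals by $\oplus,\with,0,\top$, then induction on $X$, using~\eqref{eq:cut} and the medial $\bot\oplus\bot\to\bot$, gives
\begin{equation}\label{eq:gencut}
X\otimes\bar X\vdash_{\Lambda_0,\up{ai}}\bot .
\end{equation}

Let the given derivation be $A=F_0,\dots,F_m=J,\dots,F_n=B$. In each step, the literal occurrences that are not consumed or produced by an atomic rule are matched bijectively between $F_i$ and $F_{i+1}$. For rules in $\Lambda$ this is due to linearity. We assign a sum $U_e$ and a product $V_e$ to every literal occurrence $e$ in every $F_i$. Matched occurrences get the same data. We require $U_e=x$ in $F_0$ and $V_e=x$ in $F_n$, and at atomic rules we require:
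\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\dn{ac}\colon e_1\oplus e_2\to e & U_e=U_{e_1}\oplus U_{e_2} & V_{e_1}=V_{e_2}=V_e\\
\dn{aw}\colon 0\to e & U_e=0 &\\
\up{ac}\colon e\to e_1\with e_2 & U_{e_1}=U_{e_2}=U_e & V_e=V_{e_1}\with V_{e_2}\\
\up{aw}\colon e\to\top & & V_e=\top\\
\up{ai}\colon e_1\otimes e_2\to\bot & & V_{e_1}=U_{e_2}^d,\;\; V_{e_2}=U_{e_1}^d\\
\dn{ai}\colon 1\to e_1\parr e_2 & U_{e_1}=V_{e_2}^d,\;\; U_{e_2}=V_{e_1}^d &
\end{array}
\]
These equations are not circular. There is no axiom above $J$, so they determine the sums from $F_0$ down to $F_m$. There is no cut below $J$, so they determine the products from $F_n$ up to $F_m$. After that, they determine the products from $F_m$ up to $F_0$ and the sums from $F_m$ down to $F_n$.

For $i\le m$, obtain $F_i'$ from $F_i$ by replacing each occurrence $e$ of a literal $\ell$ by $U_e(V_e(\ell))$. Then $A\vdash_{\up{aw},\up{ac}}F_0'$, since these two rules derive $V(\ell)$ from $\ell$. We check that $F_i'\vdash_{\Lambda,\up{ai}}F_{i+1}'$ for $i<m$.
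\begin{itemize}
\item An instance of a linear rule becomes an instance of the same rule.
\item For $\dn{ac}$ and $\dn{aw}$ we have $F_i'=F_{i+1}'$.
\item For $\up{ac}$ and $\up{aw}$ we use~\eqref{eq:U}.
\item The premise of a cut becomes $X\otimes U_{e_2}(U_{e_1}^d(\bar\ell))$ with $X=U_{e_1}(U_{e_2}^d(\ell))$. By~\eqref{eq:UV} the second factor derives $U_{e_1}^d(U_{e_2}(\bar\ell))=\bar X$, and~\eqref{eq:gencut} applies.
\end{itemize}
For $i\ge m$, obtain $F_i''$ by using $V_e(U_e(\ell))$ instead. The dual argument gives $F_m''\vdash_{\Lambda,\dn{ai}}F_n''\vdash_{\dn{aw},\dn{ac}}B$. Finally, $F_m'\vdash_{\Lambda_0}F_m''$ by~\eqref{eq:UV}. So we can take $A'=F_0'$, $I=F_m'$ and $B'=F_n''$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(b)$\Rightarrow$(c). Let $\Rs$ be a positive basis, and let $\Lambda$ be the closure under duals of $\Lambda_0\cup\{\rho^{\mathrm{lin}}\mid\rho\in\Rs\}$. It is finite if $\Rs$ is. Apply Lemmas~\ref{lem:sep}, \ref{lem:lin} and~\ref{lem:sort}, in this order.

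(c)$\Rightarrow$(a). Take $\up X=\Lambda\cup\{\up{ai},\up{aw},\up{ac}\}$ and $\dn X=\Lambda\cup\{\dn{ai},\dn{aw},\dn{ac}\}$.

(a)$\Rightarrow$(b). The formula $I$ in~\eqref{eq:dec} is a Lyndon interpolant, and the set of all sound positive rules is a positive basis. This settles the version without ``finite''.

Now let the system be finite. If $A$ and $B$ are positive, then so is every formula in~\eqref{eq:dec}. Hence it suffices to find, for each rule $P\to Q$ of the system, finitely many sound positive rules that derive all its instances with positive premise and conclusion.

By exchanging atoms with their negations, we may assume that no atom occurs only negated in the rule. Let $y$ list the atoms that occur in it with both polarities. Write the rule as $P^\circ(y,\bar y)\to Q^\circ(y,\bar y)$, where $P^\circ(y,z)$ and $Q^\circ(y,z)$ are positive and may contain further atoms. Then
\begin{equation}\label{eq:plus}
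P^\circ(y,z)\otimes\HH\bigl(\textstyle\bigwith_i(y_i\parr z_i)\bigr)\;\to\;
Q^\circ(y,z)\parr\EE\bigl(\textstyle\bigoplus_i(z_i\otimes y_i)\bigr)
\end{equation}
is a positive rule. It is sound: the second part of Lemma~\ref{lem:repl} replaces $z$ by $\bar y$ in $P^\circ$, and the first part replaces $\bar y$ by $z$ in $Q^\circ$.

In a positive instance of $P\to Q$, each $y_i$ is replaced by a formula $c_i$ such that both $c_i$ and $\bar c_i$ are positive. Thus $c_i$ is atom-free. The instance is therefore derivable from~\eqref{eq:plus}, the rule $x\to x\otimes\HH(\bigwith_i1)$ and its dual, and the steps $1\to c\parr\bar c$ and $\bar c\otimes c\to\bot$ for atom-free $c$. By induction on $c$, these steps are derivable from the rules
\begin{equation}\label{eq:id}
1\to\HH\bigl(\textstyle\bigwith_{i\le k}1\bigr)
\qquad\text{and}\qquad
\HH\bigl(\textstyle\bigwith_{i\le k}(x_i\parr x_i')\bigr)\to g(\vec x)\parr g^d(\vec x')
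\end{equation}
and their duals. Here $g$ is a connective or unit of arity $k$, $g^d$ is its De~Morgan dual, and $n=1$ in the modal case. These finitely many positive rules are sound by Lemma~\ref{lem:repl}.
\end{proof}

\begin{remark}
The implication (a)$\Rightarrow$(c) says that every finite decomposing system can be replaced by a \emph{local} one in the sense of~\cite{BT}, that is, one whose rules never copy, erase or compare compound formulas. Cut elimination is included: if $A=1$ in~\eqref{eq:layers}, then no atom occurs above $I$, and the whole derivation lies in the down-fragment.
\end{remark}

\section{Quantifiers and Linear Logic}\label{sec:ll}

We now add $\forall$ and $\exists$ to either language. Atoms are predicate symbols applied to individual variables, and there are no function symbols and no equality. Substitution replaces predicate symbols by formulas and free variables by variables, avoiding capture. A \defn{first-order logic} is defined as before, but it contains first-order linear logic (resp.\ quantified $\K$) and is also closed under generalization. The conditions on atoms and literals in our definitions, including Lyndon interpolation, now refer to predicate symbols and their polarities.

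\begin{theorem}\label{thm:fo}
Theorem~\ref{thm:main} holds for first-order logics.
\end{theorem}

\begin{proof}
The preceding proofs apply with four adjustments.
\begin{enumerate}
\item In Lemma~\ref{lem:repl}, if $x_i$ has the argument variables $\vec w$, we use $\forall\vec w(\bar X_i\parr Y_i)$ and $\exists\vec w(X_i\otimes\bar Y_i)$. The formula $\HH(\dots)$ can then be moved under the quantifiers of $F$. These prefixes are carried along in Lemma~\ref{lem:sep} and in the proof of (a)$\Rightarrow$(b), also in front of the units $1$ and $\bot$ from which axioms start and in which cuts end.
\item Quantifiers count as unary connectives. In~\eqref{eq:med} this gives the rules $\forall w\,x(w)\oplus\forall w\,y(w)\to\forall w(x(w)\oplus y(w))$ and $0\to\forall w\,0$, and the same for $\exists$. In~\eqref{eq:id} it gives $1\to\HH(\forall w\,1)$ and $\HH(\forall w(x(w)\parr x'(w)))\to\forall w\,x(w)\parr\exists w\,x'(w)$, and the same with the last two quantifiers exchanged.
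\item Each fresh predicate symbol has the arity of the symbol for which it is introduced, and at each occurrence it receives the arguments of that occurrence.
\item In Lemma~\ref{lem:sort}, two occurrences matched by a linear rule may have different arguments. They still come from one occurrence in a substituted formula. Making the replacement in that formula gives an instance of the same rule.\qedhere
\end{enumerate}
\end{proof}

\begin{lemma}\label{lem:const}
Let $\Lg$ satisfy condition (b), and let $c$ be atom-free. Then the logic $\Lg+c$ satisfies (b).
\end{lemma}

\begin{proof}
Let $\le$ refer to $\Lg$. The formulas $F$ with $\HH(c)\le F$ (for some $n$, in the modal case) form a logic, which is $\Lg+c$. So $A$ implies $B$ in $\Lg+c$ if and only if $A\otimes\HH(c)\le B$. An interpolant for the latter is one for the former. If $A$ and $B$ are positive, a positive basis of $\Lg$ derives $A\otimes\HH(1)$ from $A$, and $B$ from $A\otimes\HH(c)$. Hence it suffices to add the rule $1\to c$.
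\end{proof}

\begin{corollary}\label{cor:ll}
Propositional and first-order linear logic, and all their extensions by finitely many atom-free axioms, satisfy (a) and (c). This includes affine logic (axiom $\top\multimap1$) and linear logic with mix (axiom $\bot\multimap1$).
\end{corollary}

\begin{proof}
Propositional and first-order linear logic have Lyndon interpolation~\cite{saurin}. A finite positive basis is given in Appendix~\ref{app:ll}. Apply Lemma~\ref{lem:const} and Theorems~\ref{thm:main} and~\ref{thm:fo}.
\end{proof}

\section{Modal Logic}\label{sec:modal}

We use the standard Kripke completeness results for the modal cube, and the completeness of $\GL$ for finite transitive irreflexive frames~\cite{CZ}.

\subsection{The Modal Cube and GL}

An \defn{m-context} $C[\cdot]$ is a formula with one hole that is not under a modality. The up-fragment of the system $\mathsf{SKS}^{\K}$ of~\cite{str26} consists of the laws $\up{\equiv}$ that make $\wedge$ associative and commutative with unit $\tr$, and of the rules
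\[
\begin{array}{lll}
\up{ai}\colon\bar a\wedge a\to\fa\qquad&\up{w}\colon A\to\tr&\up{c}\colon A\to A\wedge A\\[.5ex]
\up{\wedge}\colon\fa\vee\fa\to\fa&
\multicolumn{2}{l}{\up{s}\colon(A\vee C)\wedge(B\wedge D)\to(A\wedge B)\vee(C\wedge D)}\\[.5ex]
\up{e}\colon\Dia\fa\to\fa&\up{p}\colon\Dia A\wedge\Box B\to\Dia(A\wedge B)\qquad&
\up{p'}\colon\Box A\wedge\Box B\to\Box(A\wedge B).
\end{array}
\]
We consider the following further rules, of which the first two are from~\cite{str26}:
\[
\begin{array}{c}
\up{t}\colon\Box A\to A\qquad\up{4}\colon\Box A\to\Box\Box A\qquad
\up{d}\colon\Box A\wedge\Box B\to\Dia(A\wedge B)\\[1ex]
\up{r_{\mathit j}}\colon\heartsuit C[\Box A]\to\heartsuit C[\fa]\vee\Box^jA\qquad\quad
\up{l}\colon\Dia A\wedge\Box B(\Dia A)\to\Dia(A\wedge B(\fa)).
\end{array}
\]
Here $\heartsuit\in\{\Box,\Dia\}$, $C[\cdot]$ is an m-context, and $B(x)$ is a formula in which $\bar x$ does not occur. The rules $\up{r_{\mathit j}}$ play the role of the propagation rules of nested sequents~\cite{bru10}.

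For $\Y$ in the cube, the up-fragment of $\mathsf{SKS}^{\Y}$ extends that of $\mathsf{SKS}^{\K}$ as follows:
\begin{center}
\begin{tabular}{l|ccccc}
if $\Y$ proves & $\mathsf T$ & $\mathsf 4$ & $\mathsf B$ & $\mathsf 5$ & $\mathsf D$ but not $\mathsf T$\\\hline
we add & $\up t$ & $\up 4$ & $\up{r_0}$ & $\up{r_1},\up{r_2},\up{r_3}$ & $\up d$
\end{tabular}
\end{center}
For $\GL$ we add $\up4$ and $\up l$. The down-fragment always consists of the dual rules.

The conditions on literals clearly hold. The rule $\up{r_{\mathit j}}$ is sound whenever $\Dia\Box p\to\Box^jp$ is valid, since $C[\Box A]$ and $C[\fa]$ agree at worlds where $\Box A$ fails. That formula is valid on symmetric frames for $j=0$, and on Euclidean frames for $j\ge1$. For the soundness of $\up l$, pick a last successor satisfying $A$. Then $\Dia A$ fails there and at all later worlds.

It remains to prove the decomposition. We adapt the method of inseparable pairs (see~\cite{CZ}) to derivability in the up-fragment, which we denote by $\vdash$. For a set $\Gamma$, we write $\Gamma\vdash F$ if some finite conjunction of members of $\Gamma$ derives $F$, the empty conjunction being $\tr$. The rules $\up s$ and $\up\equiv$ give $G\wedge C[X]\vdash C[G\wedge X]$ for m-contexts, by induction on $C[\cdot]$. Together with $\up c$ and $\up w$ this shows:
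\begin{equation}\label{eq:S}
\text{if }\Gamma\vdash C[X]\text{ and }\Gamma\cup\{X\}\vdash Y,\text{ then }\Gamma\vdash C[Y].
\end{equation}

Let $N$ be a set of formulas. An \defn{$N$-variant} of $I$ is obtained by replacing some occurrences of $\fa$ that are not under a modality by members of $N$. We write $\Gamma\vdash^NI$ if $\Gamma$ derives an $N$-variant of $I$. A \defn{state} is a quadruple $(\Gamma,N,\Delta,M)$ of sets of formulas. A formula $I$ \defn{separates} it if $\Gamma\vdash^NI$ and $\Delta\vdash^M\bar I$. A state is \defn{open} if no formula separates it. It is \defn{full} if it is open and both $\Gamma\cup N$ and $\Delta\cup M$ contain all formulas. These notions are symmetric in $(\Gamma,N)$ and $(\Delta,M)$.

\begin{lemma}[Saturation]\label{lem:sat}
Every open state extends to a full state. In a full state, $\Gamma$ is closed under $\vdash$, is disjoint from $N$, omits $\fa$, and contains a disjunct of each of its disjunctions. The same holds for $\Delta$ and $M$, and $\Gamma\cup\Delta$ contains no complementary literals.
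\end{lemma}

\begin{proof}
Suppose that $I_1$ separates $(\Gamma\cup\{F\},N,\Delta,M)$ and $I_2$ separates $(\Gamma,N\cup\{F\},\Delta,M)$. Mark the occurrences of $\fa$ in $I_2$ that are replaced by $F$ in the variant derived from $\Gamma$. Let $I$ be $I_2$ with $I_1$ at the marked places. Then $\Gamma\vdash^NI$ by~\eqref{eq:S}. In $\bar I_2$, and in each of its $M$-variants, the marked places carry $\tr$. Using~\eqref{eq:S}, we replace them by an $M$-variant of $\bar I_1$ and get $\Delta\vdash^M\bar I$. So $I$ separates $(\Gamma,N,\Delta,M)$.

Hence an open state remains open when $F$ is added to a suitable one of $\Gamma$ and $N$, and likewise for $\Delta$ and $M$. A separation uses only finitely many formulas, so an enumeration of all $F$ produces a full state.

Now let the state be full. If $\Gamma\vdash F$ with $F\in N\cup\{\fa\}$, then $\fa$ separates it. If $X\vee Y\in\Gamma$ with $X,Y\in N$, then $\fa\vee\fa$ separates it. Complementary literals within $\Gamma$ or within $\Delta$ are excluded by $\up{ai}$. If $\ell\in\Gamma$ and $\bar\ell\in\Delta$, then $\ell$ separates the state.
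\end{proof}

For a full state we put
\[
\Gamma'=\{X\mid\Box X\in\Gamma\},\qquad
N'=\{\Box X\mid\Box^jX\in N\text{ for some rule }\up{r_{\mathit j}}\text{ of the system}\},
\]
and we define $\Delta'$ and $M'$ in the same way.

\begin{lemma}[Successors]\label{lem:succ}
Let $(\Gamma,N,\Delta,M)$ be full. If $\Dia X\in\Gamma$, then $(\Gamma'\cup\{X\},N',\Delta',M')$ is open. Moreover, $(\emptyset,N',\emptyset,M')$ is open.
\end{lemma}

\begin{proof}
By inspection of the rules, $\tr$ derives only formulas built from $\tr$ and $\wedge$. Since $M'$ consists of boxed formulas, $\emptyset\vdash^{M'}\bar I$ forces $\bar I$ to be of this form. The same holds for $N'$ and $I$. This gives the second claim.

For the first claim, suppose that $I$ separates the state, and let $I'$ be the $N'$-variant of $I$ derived from $\Gamma'\cup\{X\}$. Then $\Gamma\vdash\Dia I'$ by $\up p$. The rules $\up{r_{\mathit j}}$ remove the inserted members of $N'$ one at a time, and each produces a disjunct that belongs to $N$. Thus $\Gamma\vdash^ND_1[\Dia I]$ for a context $D_1$ of the form $(\cdots([\cdot]\vee\fa)\cdots)\vee\fa$. We write $D_1^d$ for the dual context $(\cdots([\cdot]\wedge\tr)\cdots)\wedge\tr$, which $\up\equiv$ can insert anywhere.

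If $\Delta'\ne\emptyset$, the same argument with $\up{p'}$ gives $\Delta\vdash^MD_2[\Box\bar I]$ for such a context $D_2$. Then $D_1[D_2^d[\Dia I]]$, whose negation is $D_1^d[D_2[\Box\bar I]]$, separates $(\Gamma,N,\Delta,M)$. If $\Delta'=\emptyset$, then $I$ is built from $\fa$ and $\vee$. So $\Dia I\vdash\fa$ by $\up\wedge$ and $\up e$, and $D_1[\fa]$ separates $(\Gamma,N,\Delta,M)$. Both cases contradict fullness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
By duality, $\bar B\vdash\bar I$ holds if and only if $I$ derives $B$ in the down-fragment. Hence~\eqref{eq:dec} fails exactly when $(\{A\},\emptyset,\{\bar B\},\emptyset)$ is open. It therefore suffices to show: \emph{if $(\{A\},\emptyset,\{B\},\emptyset)$ is open, then $A\wedge B$ is satisfiable on a frame for $\Y$.}

\smallskip\noindent\emph{The cube.}
We build a tree of full states whose root extends the given state. By Lemmas~\ref{lem:sat} and~\ref{lem:succ}, we give each node a child for every $\Dia X$ in $\Gamma$, and symmetrically for $\Delta$. If $\up d$ is present and $\Gamma'=\Delta'=\emptyset$, we add a child extending $(\emptyset,N',\emptyset,M')$. In the presence of $\up d$ every node then has a child, because $\Box X\vdash\Dia(X\wedge X)$.

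Let $\Theta_v$ be the set $\Gamma\cup\Delta$ at the node $v$. For a child $u$ of $v$ we have:
\begin{enumerate}
\item[(i)] if $\Box X\in\Theta_v$, then $X\in\Theta_u$;
\item[(ii)] if $\Box X\in\Theta_u$ and $\up{r_{\mathit j}}$ is present, then $\Box^jX\in\Theta_v$.
\end{enumerate}
For (ii), note that otherwise $\Box X$ lies in both sets $N'$ and $M'$ of $v$, and so outside $\Theta_u$.

We now choose a relation $R$ containing the tree edges, such that we obtain a frame for $\Y$, and such that $vRu$ and $\Box X\in\Theta_v$ imply $X\in\Theta_u$.

If $\Y$ does not prove $\mathsf5$, then it proves at most one of $\mathsf B$ and $\mathsf4$. We close the edges under reflexivity, symmetry and transitivity as far as $\Y$ requires. The condition on boxes follows from (i) together with $\up t$, (ii) for $j=0$, and $\up4$, respectively.

Now let $\Y$ prove $\mathsf5$. Let $T$ be the set of all nodes, and $T^+$ the set of nodes other than the root. A formula $\Box X$ at a node in $T^+$ passes to the parent by (ii) for $j=1$. By (i), and (ii) for $j=2$ and $j=3$, it also passes to the siblings and to the children. So it belongs to every $\Theta_v$. If $\up4$ is present, the same holds for a formula $\Box X$ at the root. Hence we can choose $R$ as follows.
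\begin{itemize}
\item For $\mathsf{K5}$ and $\mathsf{KD5}$, we take the tree edges together with $T^+\times T^+$.
\item For $\mathsf{K45}$ and $\mathsf{KD45}$, we take $T\times T^+$.
\item For $\mathsf{S5}$ and $\mathsf{KB5}$, we take $T\times T$, except that $R=\emptyset$ if $\Y=\mathsf{KB5}$ and $T^+=\emptyset$. The root receives $X$ by $\up t$ or by (ii) for $j=0$.
\end{itemize}
Make an atom true at $v$ if and only if it lies in $\Theta_v$. By Lemma~\ref{lem:sat} and induction on formulas, all members of $\Theta_v$ are true at $v$. So $A\wedge B$ holds at the root.

\smallskip\noindent\emph{The logic $\GL$.}
Let $\#F$ be the number of distinct subformulas of $F$ of the form $\Dia X$. We use induction on $\#A+\#B$. Extend the state to a full state $(\Gamma,N,\Delta,M)$. Let $G$ be the conjunction of all $Z\wedge\Box Z$ such that $\Box Z\in\Gamma$ is a subformula of $A$. Define $H$ likewise from $\Delta$ and $B$.

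Let $\Dia X\in\Gamma$ be a subformula of $A$. Write $F^*$ for the result of replacing all occurrences of $\Dia X$ in $F$ by $\fa$. Then $\Dia(X\wedge G^*)\in\Gamma$ by $\up4$, $\up{p'}$ and $\up l$, or by $\up\equiv$ if $G$ is the empty conjunction. Also $\Delta'\vdash H$ by $\up4$. So $(\{X\wedge G^*\},\emptyset,\{H\},\emptyset)$ is open by Lemma~\ref{lem:succ}.

Since $X^*=X$, every $\Dia$-subformula of $X\wedge G^*$ is $F^*$ for a $\Dia$-subformula $F\ne\Dia X$ of $A$. Thus $\#(X\wedge G^*)<\#A$, and clearly $\#H\le\#B$. By the induction hypothesis, $X\wedge G^*\wedge H$ holds at the root of a finite transitive irreflexive model. By monotonicity, so does $X\wedge G\wedge H$. The same applies to every subformula $\Dia X\in\Delta$ of $B$.

Take the disjoint union of these finitely many models. Add an irreflexive root that sees all their worlds and satisfies exactly the atoms in $\Gamma\cup\Delta$. By Lemma~\ref{lem:sat} and induction on formulas, the subformulas of $A$ in $\Gamma$ and those of $B$ in $\Delta$ hold at this root.
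\end{proof}

\begin{remark}
The proof assumes neither cut elimination nor interpolation, and it yields both. For $A=\tr$ the formula $I$ is a conjunction of copies of $\tr$, which $\dn\wedge$ derives from $\tr$.
\end{remark}

\subsection{Finite Systems}

The schemes $\up{r_{\mathit j}}$ and $\up l$ mention contexts, so they stand for infinitely many rules in the sense of Section~\ref{sec:prelim}. Theorem~\ref{thm:main} provides finite systems for a larger class of logics. We use the following instance of Marx's bisimulation product argument~\cite{marx}, whose Lyndon version is in~\cite{dv1}. A proof is included in Appendix~\ref{app:modal}.

\begin{lemma}\label{lem:horn}
Let $\mathcal C$ be a class of frames defined by universal clauses $\varphi_1\wedge\dots\wedge\varphi_k\Rightarrow xRy$, where each $\varphi_i$ is of the form $uRv$ or says that $u$ satisfies a given atom-free formula. If $\Lg$ is valid on $\mathcal C$ and its canonical frame is in $\mathcal C$, then $\Lg$ has Lyndon interpolation.
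\end{lemma}

\begin{corollary}\label{cor:path}
Let $\Lg$ be $\GL$, or an extension of $\K$ by finitely many axioms $\Dia^i\Box p\to\Box^jp$ with $i,j\ge0$. Then $\Lg$ and all its extensions by finitely many atom-free axioms satisfy (a) and (c). In particular, this holds for the whole modal cube.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:const}, it suffices to verify (b) for $\Lg$. The axiom $\Dia^i\Box p\to\Box^jp$ is canonical for the clause $xR^iy\wedge xR^jz\Rightarrow yRz$, so Lemma~\ref{lem:horn} applies.

For the positive basis we use Dunn's canonical model~\cite{dunn}. Let $\Rs$ consist of the laws of bounded distributive lattices, the rules
\[
\tr\to\Box\tr\qquad\Box p\wedge\Box q\to\Box(p\wedge q)\qquad\Dia p\wedge\Box q\to\Dia(p\wedge q),
\]
the given axioms, and the duals of all these. The worlds are the prime filters of positive formulas ordered by $\vdash_\Rs$. We put $xRy$ if $\Box F\in x$ implies $F\in y$, and $F\in y$ implies $\Dia F\in x$. If $\Dia X\in x$, then the filter generated by $X$ and $\{F\mid\Box F\in x\}$ is disjoint from the ideal $\{F\mid\Dia F\notin x\}$. So the prime filter theorem gives a successor containing $X$. Dually, if $\Box X\notin x$, there is a successor omitting $X$. Hence a positive formula holds at $x$ if and only if it belongs to $x$.

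Let $xR^iy$ and $xR^jz$. If $\Box F\in y$, then $\Dia^i\Box F\in x$, so $\Box^jF\in x$ and $F\in z$. If $F\in z$, then $\Dia^jF\in x$, so $\Box^i\Dia F\in x$ by the dual rule, and $\Dia F\in y$. Thus $yRz$. So we have a frame for $\Lg$, on which every positive implication not derivable in $\Rs$ fails.

For $\GL$, Theorem~\ref{thm:cube} gives Lyndon interpolation. We claim that the basis just found for $\mathsf{K4}$, together with
\begin{equation}\label{eq:lob}
\Dia p\wedge\Box(q\vee\Dia p)\to\Dia(p\wedge q)
\end{equation}
and its dual, is a positive basis. The rule~\eqref{eq:lob} is sound for the same reason as $\up l$. A decomposed derivation between positive formulas contains only positive formulas, and all its steps except $\up l$ and $\dn l$ are valid in $\mathsf{K4}$. Since $B(\Dia A)\to B(\fa)\vee\Dia A$ is valid in $\mathsf{K4}$, the rule~\eqref{eq:lob} yields $\up l$. The case of $\dn l$ is dual.
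\end{proof}

\begin{remark}
Tanaka~\cite{tanaka} has given a system for the positive fragment of $\GL$ that uses an $\omega$-rule. The proof above shows that finitely many inequalities suffice.
\end{remark}

\subsection{A Logic without a Finite System}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $\mathcal C$ be the class of transitive frames in which $yRy$ holds whenever $xRy$, $x$ satisfies $\Dia\Box\fa$, and $y$ satisfies $\Dia\tr$. The logic $\Lg_0$ is valid on $\mathcal C$. Its canonical frame is in $\mathcal C$, because such a world $y$ contains all formulas $F\to\Dia F$. By Lemma~\ref{lem:horn}, $\Lg_0$ has Lyndon interpolation.

By Theorem~\ref{thm:main}, it remains to show that no finite set $\Rs$ of sound positive rules is a positive basis. Let $n\ge1$ bound the modal depth of the formulas in $\Rs$. Put
\begin{align*}
P&=\Dia\Box\fa\wedge\Dia(q_1\wedge\Dia(q_2\wedge\dots\Dia(q_n\wedge\Dia\tr)\dots)),\\
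Q&=\Dia(q_1\wedge\Dia(q_2\wedge\dots\Dia(q_n\wedge\Dia q_n)\dots)).
\end{align*}
On frames in $\mathcal C$, the witness for $q_n$ in $P$ is reflexive. Hence $P\le Q$. We show that $P\not\vdash_\Rs Q$.

The frame $\mathcal F$ has the worlds $e$, $z$, $y_0,\dots,y_n$, and $y_i^+,y_i^-$ for $1\le i\le n$. Its relation is given as follows.
\begin{itemize}
\item For $0\le i<n$, the world $y_i$ sees $z$, all $y_l$ with $l\ge i$, and all $y_l^+,y_l^-$ with $l\ge i+2$. In addition, $y_0$ sees $e$.
\item The worlds $y_n$ and $z$ see only $z$, and $e$ sees nothing.
\item The world $y_i^+$ sees all $y_l^+$ with $l\ge i$, and $y_i^-$ sees all $y_l^-$ with $l\ge i$.
\end{itemize}
Let $\mathcal F'$ be $\mathcal F$ with a loop added at $y_n$. Both frames are transitive. We have $\mathcal F'\in\mathcal C$, since all its worlds except $e$ are reflexive.

Let $\sqsubseteq$ be the partial order generated by $y_i^-\sqsubseteq y_i\sqsubseteq y_i^+$ for $1\le i\le n$, and by $y_n^-\sqsubseteq z\sqsubseteq y_n^+$. In both frames, if $s\sqsubseteq s'$, then each successor of $s$ is below a successor of $s'$, and each successor of $s'$ is above a successor of $s$. So the upward closed sets are closed under $\wedge,\vee,\Box,\Dia$. From now on, all valuations take upward closed values.

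\emph{Claim: a positive formula of modal depth at most $n-i$ has the same truth value at $y_i$ in $\mathcal F$ and in $\mathcal F'$.}
We use induction on the formula. Only the cases $\Box X$ and $\Dia X$ need attention, and then $i<n$. A successor $y_l$ with $l\ge i+2$ can be ignored in both frames, since it lies between the successors $y_l^-$ and $y_l^+$. At $y_i$ and $y_{i+1}$, the induction hypothesis applies to $X$. Every other successor generates the same subframe in $\mathcal F$ and in $\mathcal F'$. This proves the claim.

By the claim, every rule in $\Rs$, read as an implication, holds at $y_0$ in $\mathcal F$. It also holds at every other world. Indeed, $\Dia\Box\fa$ fails throughout the subframe generated by such a world, which is therefore in $\mathcal C$. It follows that derivations in $\Rs$ consisting of positive formulas preserve truth in $\mathcal F$. Any derivation of $Q$ from $P$ can be made positive by replacing all negated atoms by $\tr$.

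Now let $q_i$ be true exactly at $y_i$ and $y_i^+$. Then $P$ holds at $y_0$ in $\mathcal F$. Since $y_{i-1}$ does not see $y_i^+$, the only path from $y_0$ through $q_1,\dots,q_n$ is $y_1,\dots,y_n$. But $\Dia q_n$ fails at $y_n$. So $Q$ fails at $y_0$, and $P\not\vdash_\Rs Q$.
\end{proof}

\section{Conclusion and Future Work}

For extensions of linear logic and for normal modal logics, the decomposition of derivations is available exactly when Lyndon interpolation holds. Whether finitely many rules suffice is then a question about the negation-free fragment alone, and Theorem~\ref{thm:counter} shows that the answer can be negative. Three questions remain.

\paragraph{Economical Fragments}
The systems of Theorem~\ref{thm:main} use the same linear rules above and below the interpolant. For the modal cube and $\GL$, Theorem~\ref{thm:cube} keeps the finer division of~\cite{str26}. We have no general criterion for the existence of such a division.

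\paragraph{Proof Relevance}
We only assert that a decomposed derivation with the given premise and conclusion exists. It would be interesting to relate it to the original derivation, as Saurin~\cite{saurin} does in the sequent calculus.

\paragraph{Intuitionistic Logics}
Lemma~\ref{lem:sep} uses the involutive negation. We do not know whether the systems of~\cite{GS} support a version of Theorem~\ref{thm:main} for intermediate logics.

\appendix

\section{Additional Material for Section~\ref{sec:ll}}\label{app:ll}

A positive basis of linear logic consists of the commutative monoid laws for $(\otimes,1)$ in both directions, the rules below, and the duals of all these. The last line is omitted in the propositional case.
\begin{gather*}
(p\parr r)\otimes(q\parr s)\to(p\otimes q)\parr(r\parr s)\qquad
p\to p\with p\qquad (p\parr r)\with(q\parr r)\to(p\with q)\parr r\\
p\to p\oplus q\qquad q\to p\oplus q\qquad p\to\top\parr q\qquad
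p\to\why p\qquad\bot\to\why p\qquad\why p\parr\why p\to\why p\\
1\to\bang1\qquad\bang p\to\bang\bang p\qquad\bang p\otimes\bang q\to\bang(p\otimes q)\qquad
\bang(p\parr q)\to\bang p\parr\why q\\
p\to\forall x\,p\qquad\forall x(p(x)\parr q)\to(\forall x\,p(x))\parr q\qquad p(y)\to\exists x\,p(x)
\end{gather*}
A valid positive implication has a cut-free proof in the two-sided sequent calculus~\cite{girard}, and this proof contains only positive formulas. We show by induction on it that for each of its sequents $\Gamma\Rightarrow\Delta$, the tensor of $\Gamma$ derives the par of $\Delta$.

Identity sequents need no step, and the right rules for $\parr$, $\bot$ and $1$ need only the monoid laws and their duals. The first line above simulates the right rules for $\otimes$ and $\with$. The second line simulates those for $\oplus$, $\top$ and $\why$, including weakening and contraction. The last line simulates those for the quantifiers. For promotion, let $G$ be a tensor of $\bang$-formulas and $D$ a par of $\why$-formulas, with $G\vdash A\parr D$. The third line and its duals give
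\[
G\;\vdash\;\bang G\;\vdash\;\bang(A\parr D)\;\vdash\;\bang A\parr\why D\;\vdash\;\bang A\parr D .
\]
The left rules are dual.

\section{Additional Material for Section~\ref{sec:modal}}\label{app:modal}

\begin{proof}[Proof of Lemma~\ref{lem:horn}]
Suppose that $A\le B$ has no Lyndon interpolant. Call a formula \emph{common} if each of its literals occurs in both $A$ and $B$. Let $Z$ be the set of pairs $(x,y)$ of maximal consistent sets such that every common formula in $x$ is in $y$.

The common consequences of $A$ are consistent with $\bar B$, so together they extend to a maximal consistent set $y_0$. Then $A$ is consistent with the negations of the common formulas outside $y_0$. This gives $(x_0,y_0)\in Z$ with $A\in x_0$ and $B\notin y_0$.

Equip $Z$ with the componentwise canonical relation, and let $(x,y)\in Z$. If $xRx'$, then the common formulas of $x'$ are consistent with $\{F\mid\Box F\in y\}$, because $\Dia G\in y$ for each common $G\in x'$. So there is $y'$ with $yRy'$ and $(x',y')\in Z$. If $yRy'$, then the negations of the common formulas outside $y'$ are consistent with $\{F\mid\Box F\in x\}$, because $\Box G\notin x$ for each common $G\notin y'$. So there is $x'$ with $xRx'$ and $(x',y')\in Z$. Thus both projections are bounded morphisms. They preserve the truth values of atom-free formulas, and so the frame $Z$ satisfies the clauses defining $\mathcal C$.

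At $(x,y)$, require each literal of $A$ that lies in $x$ to be true, and each literal of $B$ that lies outside $y$ to be false. These requirements are compatible, since $x$ is consistent, $y$ is maximal, and $(x,y)\in Z$. Choose a valuation that meets them. By induction, the subformulas of $A$ in $x$ are true at $(x,y)$, and the subformulas of $B$ outside $y$ are false there. So $A\to B$ fails at $(x_0,y_0)$, which contradicts the validity of $\Lg$ on $\mathcal C$.
\end{proof}

\end{document}
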